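\documentclass[preprint,amsmath,amssymb]{revtex4}
\def\GG{\langle g^{2}G^{2}\rangle}
\def\GGG{\langle g^{3}G^{3}\rangle}
\def\qq{\langle\bar qq\rangle}
\def\tr{{\rm tr}\,}
\def\vs{\vec\sigma}

\begin{document}

\title{Color-magnetic wavefunction as the optimal multiquark current in QCD sum rule}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Pang and Yan proposed that the interpolating current of the light scalar nonet should be taken from the ground state of the color-magnetic Hamiltonian $H$. We derive this rule from QCD. For light multiquark currents without derivatives, with any number of quarks, the coefficient matrix of the gluon condensate is proportional to $H$. The gluon-exchange part of the one-loop anomalous dimension is $H/2$, restricted to pairs of equal chirality. We also obtain the three-gluon condensate in closed form, where a three-body operator appears. Among all $q^2\bar q^2$ and $q^3\bar q^3$ currents without derivatives, the color-magnetic ground states give the only currents of lowest scaling dimension. In the sum rule through dimension four they have the largest pole contribution and the lowest mass of all scalar currents, at every Borel mass and threshold. They coincide with the 't Hooft instanton vertices to better than $99.5\%$. The six-quark current of the $\eta'$ is discussed at the end.
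\end{abstract}

\maketitle

\section{Introduction}

The scalar mesons below 1 GeV are too light, and wrongly ordered, for a $P$-wave $q\bar q$ nonet. Jaffe \cite{jaffe} explained both features by treating them as $q^2\bar q^2$ states bound by the color-magnetic interaction \cite{DGG}. In units of its strength, this interaction is
\begin{equation}\label{H}
H=\sum_{i<j}h_{ij},\qquad h_{ij}=-(\lambda_i\cdot\lambda_j)(\vs_i\cdot\vs_j),
\end{equation}
with $\lambda\to-\lambda^*$ for an antiquark. Its lowest tetraquark level, $-43.37$, is a $0^+$ flavor nonet.

A test of this picture by QCD sum rule \cite{SVZ} requires an interpolating current, and there are many to choose from. The simplest one has a large negative term of dimension eight, and mixtures were designed to cancel it \cite{lee,CHZ}. Pang and Yan \cite{PY} instead transferred the mixing coefficients of Jaffe's wavefunction to the current. They compared four candidates numerically. The best gave pole contributions of $52\%$ for $\sigma$ and $56\%$ for $\kappa$. Lee, Kim and Kim later used a related construction for $a_0(980)$ \cite{LKK}. In both works the step from the quark model to the current is an assumption.

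Later progress concerned radiative corrections. The $O(\alpha_s)$ terms were calculated in \cite{GKP,GKN} and applied to $\sigma$ in \cite{CS}, and higher orders were estimated in \cite{ANR}. The most complete analysis known to us is that of Li, Chen, Chen and Jin \cite{Li}. They treat ten scalar four-quark currents at next-to-leading order, chosen as eigenvectors of the one-loop renormalization matrix (see also \cite{Wu}). The four-quark matrix is long known \cite{ADM}, and six-quark matrices have been studied for baryon potentials \cite{ABW}. As far as we know, these matrices have not been identified with Eq.~(\ref{H}) or related to the condensate coefficients, and no current has been proved to be the best one.

The main point of this paper is that Eq.~(\ref{H}) is itself an operator of short-distance QCD. We establish three results.
\begin{enumerate}
\item For any number of light quarks and antiquarks, $H$ fixes both the anomalous dimension and the gluon condensate coefficient. The gluonic operator product expansion (OPE) through dimension six is the single formula (\ref{master}).
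\item For $q^2\bar q^2$ and $q^3\bar q^3$, the ground state of $H$ gives the only currents of lowest anomalous dimension, among all spins, flavors and chiralities.
\item In the sum rule through dimension four, these currents are optimal at every Borel mass and threshold.
\end{enumerate}
The four-quark operator selected in this way is one of the ten listed in \cite{Li}. Its identification with Jaffe's state, its optimality and the formula for an arbitrary number of quarks are what we add. We do not claim a more accurate determination of the physical resonance parameters.

In Section II we construct the currents. Section III contains the OPE, the proof of optimality and a numerical comparison with \cite{PY}. Section IV relates the currents to the instanton vertex. In Section V we summarize and discuss the $\eta'$. The vacuum averages are worked out in the appendix.

\section{Interpolating currents from color-magnetic Hamiltonian}

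We write all fields as two-component spinors $\chi$. The field $q_L$ and the charge conjugate of $q_R$ have chirality $\eta=+$. The field $q_R$ and the charge conjugate of $q_L$ have $\eta=-$. A gauge-invariant current of $n$ fields without derivatives is
\begin{equation}
O_\psi=\sum\psi^*_{A_1\cdots A_n}\chi^{A_1}\cdots\chi^{A_n},
\end{equation}
where $A$ stands for color, spin, flavor and $\eta$. The coefficient $\psi$ is a color singlet, antisymmetric among the quarks and among the antiquarks. It is therefore an $S$-wave quark-model wavefunction with one extra label. Only such currents are considered below. We normalize them so that the free correlator at Euclidean time $t$ is $(2\pi^2t^3)^{-n}\langle\psi|\psi\rangle$.

Let $H=H_\parallel+H_\perp$, where $H_\parallel$ contains the pairs with $\eta_i=\eta_j$. We call a current \emph{chiral} if all $\eta_i$ are equal, and then $H_\parallel=H$. In a Lorentz scalar the spins of each chirality add to zero separately. Hence $H_\perp$ has no matrix elements between scalars.

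\subsection{Anomalous dimension}

We use the standard one-loop poles in Feynman gauge, with $D=4-2\epsilon$ \cite{GKN,Li}. Each field contributes $-\alpha_sC_F/(8\pi\epsilon)$. Gluon exchange in a pair contributes
\begin{equation}
-\frac{\alpha_s}{16\pi\epsilon}\,T_i\cdot T_j\;\gamma^\alpha\gamma^\mu\otimes\gamma_\alpha\gamma_\mu,\qquad
\gamma^\alpha\gamma^\mu\otimes\gamma_\alpha\gamma_\mu=4-2(1+\eta_i\eta_j)\,\vs_i\cdot\vs_j ,
\end{equation}
where $T=\lambda/2$. With the convention $\mu\,dO/d\mu=-(\alpha_s/4\pi)\gamma O$, the sum of the poles is $-\alpha_s\gamma/(8\pi\epsilon)$. In a color singlet $\sum_{i<j}T_i\cdot T_j=-nC_F/2$, so the spin-independent terms cancel. What remains is
\begin{equation}\label{gamma}
\gamma=\tfrac12H_\parallel+\gamma_{\rm ann}.
\end{equation}

The term $\gamma_{\rm ann}$ comes from penguin diagrams. A $q\bar q$ pair annihilates into $D_\mu G^{\mu\nu}$, which the equation of motion turns back into the color current. For each pair this gives $4n_f/3$ times the projector on the flavor-singlet, color-octet vector channel \cite{BBL}. Thus $\gamma_{\rm ann}\ge0$. It vanishes on chiral currents, because a vector pair has opposite values of $\eta$.

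For a chiral current we therefore have $\gamma=H/2$. Every color-magnetic eigenstate defines a current that is multiplicatively renormalized at one loop. No non-relativistic approximation has been made.

\subsection{Ground states of $q^2\bar q^2$ and $q^3\bar q^3$}

We need the minimum of $H$ over all color singlets of $k$ quarks and $k$ antiquarks, for $k=2,3$, and we need to know that it is nondegenerate. Define $G^{al}=\sum_i\lambda_i^a\sigma_i^l$ for the quarks and $\bar G^{al}$ for the antiquarks. Then
\begin{equation}
H=16k-\tfrac12(G+\bar G)^2,\qquad G^2=8C_6-4C_3-\tfrac83S(S+1),
\end{equation}
where $C_6$, $C_3$ and $S$ are the color-spin Casimir, color Casimir and spin of the quarks \cite{jaffe}. The values are listed in Table I.

\begin{table}[h]
\caption{Values of $G^2$ on the (color, spin) components of the $SU(6)$ multiplets.}
\begin{tabular}{c|c|c|l}
\hline
$k$ & $SU(6)$ & $C_6$ & $G^2$\\ \hline
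2 & 21 & 20/3 & $(\bar3,0)$: 48;\quad $(6,1)$: 104/3\\
2 & 15 & 14/3 & $(\bar3,1)$: 80/3;\quad $(6,0)$: 24\\
3 & 56 & 45/4 & $(8,\frac12)$: 76;\quad $(10,\frac32)$: 56\\
3 & 70 & 33/4 & $(1,\frac12)$: 64;\quad $(8,\frac12)$: 52;\quad $(8,\frac32)$: 44;\quad $(10,\frac12)$: 40\\
3 & 20 & 21/4 & $(1,\frac32)$: 32;\quad $(8,\frac12)$: 28\\ \hline
\end{tabular}
\end{table}

Since $H$ commutes with permutations of the quarks and of the antiquarks, it preserves both $SU(6)$ multiplets. Suppose first that one of them is not totally symmetric. The triangle inequality gives $\langle(G+\bar G)^2\rangle\le(\langle G^2\rangle^{1/2}+\langle\bar G^2\rangle^{1/2})^2$. For $k=2$ this implies
\begin{equation}\label{b2}
H\ge32-\tfrac12\big(\sqrt{48}+\sqrt{80/3}\big)^2>-41.2 .
\end{equation}
For $k=3$ the 56 contains no color singlet, so its partner has $G^2\le52$. Therefore
\begin{equation}\label{b3}
H\ge48-\tfrac12\max\big\{4\cdot64,\;(\sqrt{76}+\sqrt{52})^2\big\}=-80 .
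\end{equation}

Now let both multiplets be symmetric. As in Lieb's spin-reflection argument \cite{Lieb}, we regard the state as a matrix $X$ on the 21 or the 56. Then $G$ acts from the left and $\bar G$ acts as $G$ from the right:
\begin{equation}
HX=16kX-\tfrac12(G^2X+XG^2)-G^{al}XG^{al}.
\end{equation}
Let $P_1$ and $P_2$ project on the two components in the order of Table I. Their dimensions are $(d_1,d_2)=(3,18)$ for $k=2$ and $(16,40)$ for $k=3$. A color singlet is block diagonal, $X=X_1\oplus X_2$. Put $G_{rs}=P_rGP_s$ and $t_{rs}=\tr G^{al}_{rs}G^{al}_{sr}$.

The second component is symmetric in color and in spin separately, so $G_{22}^{al}=(4/k)T^aS^l$. This fixes $t_{22}$. The relation $\sum_st_{rs}=d_rG^2_r$ fixes the rest:
\begin{equation}
(t_{11},t_{12},t_{22})=(0,144,480)\quad(k=2),\qquad(576,640,1600)\quad(k=3).
\end{equation}
By Schur's lemma $G^{al}_{rs}G^{al}_{sr}=(t_{rs}/d_r)P_r$. The Cauchy--Schwarz inequality, applied to $X_rG_{rs}$ and $G_{rs}X_s$, then gives
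\begin{equation}\label{CSineq}
{\rm Re}\;\tr X_r^\dagger G^{al}_{rs}X_sG^{al}_{sr}\le\frac{t_{rs}}{\sqrt{d_rd_s}}\,\|X_r\|\,\|X_s\| .
\end{equation}
Hence $\langle H\rangle$ is at least the quadratic form, at the vector $(\|X_1\|,\|X_2\|)$, of
\begin{equation}\label{mat}
H^{(2)}=-\begin{pmatrix}16&8\sqrt6\\8\sqrt6&88/3\end{pmatrix},\qquad
H^{(3)}=-\begin{pmatrix}64&8\sqrt{10}\\8\sqrt{10}&48\end{pmatrix}.
\end{equation}
Equality in Eq.~(\ref{CSineq}) for $r=s=2$ requires $X_2$ to commute with $T^aS^l$. Being a color singlet, $X_2$ is then a multiple of $P_2$. Equality for $r\neq s$ makes $X_1$ a multiple of $P_1$ with the same phase. The minimum is thus attained only at $\Psi_k=\sum_rv_rP_r/\sqrt{d_r}$, where $v$ is the lowest eigenvector of Eq.~(\ref{mat}):
\begin{eqnarray}
E_2&=&-\tfrac43\big(17+\sqrt{241}\big)=-43.366,\qquad v=(0.582,\,0.813),\label{E2}\\
E_3&=&-8\big(7+\sqrt{11}\big)=-82.533,\qquad\;\; v=(0.807,\,0.591).
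\end{eqnarray}
These values lie below the bounds (\ref{b2}) and (\ref{b3}), so $\Psi_k$ is the unique ground state. The levels themselves are those found in \cite{jaffe} and \cite{DPY}.

\subsection{The current of lowest dimension}

Fix the flavors and chiralities of the fields, and let $A$ be the set of fields with $\eta=+$. Averaging $H$ over a common rotation of the spins in $A$ removes $H_\perp$ and leaves $H_\parallel$. Therefore $H_\parallel\ge E_k$. Equality requires every rotated state to be proportional to $\Psi_k$, and hence $\vec S_A\Psi_k=0$.

This is impossible unless $A$ is empty or contains all the fields. Suppose that $A$ contains quark $i$ but not quark $j$. The symmetry of $\Psi_k$ then gives $(\vec S_i-\vec S_j)\Psi_k=0$, whereas $(\vec S_i-\vec S_j)^2\ge1$. The same holds for antiquarks. In the remaining case $A$ consists of all the quarks or all the antiquarks, and the $P_2$ component has $S_A=k/2\ne0$. Together with Eq.~(\ref{gamma}), this proves the following statement.

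\emph{For $k=2,3$, the smallest one-loop anomalous dimension of a $q^k\bar q^k$ current is $E_k/2$. It is attained exactly by the chiral currents with color-spin wavefunction $\Psi_k$. By the Pauli principle these form a flavor nonet for $k=2$ and a flavor singlet for $k=3$, for each sign of $\eta$.}

For $\sigma$, the matrices $P_2+P_1$ and $P_2-P_1$ correspond to the two ways of contracting color. Eq.~(\ref{E2}) gives
\begin{eqnarray}\label{J}
O_\sigma&\propto&(\bar u^a_Ru^a_L)(\bar d^b_Rd^b_L)-(\bar u^a_Rd^a_L)(\bar d^b_Ru^b_L)\nonumber\\
&&-\frac{21-\sqrt{241}}{20}\Big[(\bar u^a_Ru^b_L)(\bar d^b_Rd^a_L)-(\bar u^a_Rd^b_L)(\bar d^b_Ru^a_L)\Big].
\end{eqnarray}
The $0^+$ current is $J=[O+(L\leftrightarrow R)]/\sqrt2$. The other members of the nonet follow by flavor rotation.

We can also express $J$ through the tensor, scalar and pseudoscalar diquark currents $T_6$, $S_3$, $P_3$ of \cite{CHZ,PY}. The chiral combinations are $T_6$ and $S_3+P_3$, and the squared norm of $T_6$ is 48 times that of $S_3$ or $P_3$. With the phases of the spectral functions in \cite{PY},
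\begin{equation}\label{Jdq}
J\propto T_6-\frac{\sqrt{241}-5}{3}\,(S_3+P_3).
\end{equation}
This agrees with the eigenvector called $J^r_b$ in \cite{Li}.

It differs from the current $J_2=0.988\,T_6+0.157\,P_3$ of \cite{PY}. There the coefficients multiply operators of unequal norm, and they are not the eigenvector (\ref{E2}); compare \cite{LKK}. After normalization $J_2$ is almost pure $T_6$, so the color-magnetic ground state carries only about two thirds of its weight.

A chiral current has the largest axial charge allowed by its dimension. In massless perturbation theory $O_\sigma$ can therefore mix, at any order, only with the other eigenvector of $H^{(2)}$. The difference of their one-loop anomalous dimensions is irrational, so it is never a multiple of $2\beta_0$. The mixing can then be removed order by order by a finite renormalization. Eq.~(\ref{J}) is thus the $\alpha_s\to0$ limit of a current that is multiplicatively renormalized to all orders.

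\section{QCD sum rule analysis}

\subsection{General formulas}

We calculate the correlator $\Pi(t)=\langle O(t)O^\dagger(0)\rangle$ on the Euclidean time axis. For a scalar current, a power of $t$ corresponds to the spectral function
\begin{equation}\label{FT}
t^{-2a}\;\longleftrightarrow\;\rho(s)=\frac{\pi^2(s/4)^{a-2}}{\Gamma(a)\Gamma(a-1)} .
\end{equation}
At Borel mass $M_B$ and threshold $s_0$, the pole contribution and the mass are
\begin{equation}\label{def}
{\cal P}=\frac{\int_0^{s_0}e^{-s/M_B^2}\rho\,ds}{\int_0^\infty e^{-s/M_B^2}\rho\,ds},\qquad
m^2=\frac{\int_0^{s_0}e^{-s/M_B^2}s\rho\,ds}{\int_0^{s_0}e^{-s/M_B^2}\rho\,ds}.
\end{equation}
A current is admissible if both denominators are positive. As in \cite{CHZ,PY,GKN}, we keep the diagrams in which every quark line joins the two currents. The others are discussed in Section III\,D.

\subsection{OPE calculation for an arbitrary multiquark current}

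In Fock--Schwinger gauge the massless propagator along the time axis is $M/(2\pi^2t^3)$. The appendix shows that
\begin{equation}\label{M}
M=1+\frac{t^2}{4}\vs\cdot\vec B+\eta\frac{t^3}{24}\vs\cdot D_4\vec E
+\frac{t^4}{96}\vs\cdot\big[D_4^2\vec B+i(\vec B\times\vec B+\vec E\times\vec E)\big]+\cdots .
\end{equation}
The fields are color matrices, include the coupling, and are taken at the midpoint. The correlator is the vacuum average of $(2\pi^2t^3)^{-n}\langle\psi|M_1\otimes\cdots\otimes M_n|\psi\rangle$.

At dimension four a single line averages to zero. Since $\langle B^a_lB^b_m\rangle=\delta^{ab}\delta_{lm}\GG/96$, a pair of lines gives
\begin{equation}
\frac{t^4}{16}\,\frac{\GG}{96}\,(T_i\cdot T_j)(\vs_i\cdot\vs_j)=-\frac{t^4\GG}{6144}\,h_{ij}.
\end{equation}
At dimension six there are contributions from one, two and three lines, which are evaluated in the appendix. The radiative logarithm follows from Eq.~(\ref{gamma}). Altogether,
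\begin{eqnarray}\label{master}
\Pi(t)=\frac{1}{(2\pi^2t^3)^n}\Big\langle\psi\Big|\,1&-&\frac{\alpha_s}{8\pi}H_\parallel\ln(\mu^2t^2)-\frac{t^4\GG}{6144}\,H\nonumber\\
&-&\frac{t^6\GGG}{110592}\Big(\frac{4n}{3}+H_\parallel+\frac12H_\perp+\frac38K\Big)\Big|\psi\Big\rangle ,
\end{eqnarray}
where
\begin{equation}
K=\sum_{i<j<k}f^{abc}\lambda^a_i\lambda^b_j\lambda^c_k\;\vs_i\cdot(\vs_j\times\vs_k).
\end{equation}
This holds in the chiral limit for any $n$, spin and baryon number. It omits non-logarithmic $O(\alpha_s)$ terms, radiative corrections to the condensates, four-quark condensates and operators of dimension above six.

For a normalized scalar tetraquark current, Eq.~(\ref{FT}) gives
\begin{equation}\label{rho}
\frac{\rho(s)}{N_2}=s^4\Big(1-\frac{\alpha_s}{8\pi}\langle H\rangle\ln\frac{\mu^2}{s}\Big)-\frac58\langle H\rangle\GG s^2-\frac56\Big\langle\frac{16}{3}+H+\frac38K\Big\rangle\GGG s ,
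\end{equation}
with $N_2^{-1}=192\cdot61440\,\pi^6$. For $J$ we have $\langle K\rangle=-1152/\sqrt{241}$, and the condensate terms are $27.10\,\GG s^2+54.9\,\GGG s$.

We have three checks.

(i) For $S_3$ and $T_6$, $\langle H\rangle=-16$ and $-88/3$. The ratios of the $\GG s^2$ and $s^4$ coefficients should then be $10$ and $55/3$. The spectral functions in \cite{PY} give $61440/6144$ and $11\cdot1280/768$, which agree.

(ii) For the mixed current of \cite{CHZ}, the coefficient of $(\alpha_s/\pi)\ln(\mu^2/s)$ in Eq.~(1) of \cite{GKN} is $(7+6\sqrt2)/4$. Its relative gluon coefficient is $5(7+6\sqrt2)/4$ \cite{CHZ,CS}. These independent calculations both give $\langle H\rangle=-2(7+6\sqrt2)$. The logarithm quoted in \cite{CS} contains $7-6\sqrt2$ instead. By Eq.~(\ref{rho}) it cannot belong to the same current as that gluon term.

(iii) For the vector current, $H=H_\perp$ equals $16/3$ for the space components and $-16$ for the time component. Allowing for the opposite sign of the free $\Pi_{44}$, the two condensate terms are proportional to $\delta_{\mu\nu}/x^2+2x_\mu x_\nu/x^4$ and to $\delta_{\mu\nu}$. Both are conserved. This tests the one-line and two-line terms of dimension six against each other.

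In a meson correlator the $\GGG$ term is a constant and has no spectral function. It acquires one when multiplied by further lines. We therefore find a nonzero term for a product of two meson currents, for which \cite{ANR} quotes none in the chiral limit. Such terms were calculated for individual currents in \cite{Li}; we have not compared them term by term.

\subsection{The best sum rule}

Decompose a scalar $q^k\bar q^k$ current into eigenvectors of $H_\parallel$, with eigenvalues $E$ and weights $p_E$. The logarithm and the gluon condensate are diagonal in this same basis, and $\GG$ does not run at leading-logarithmic order. Through dimension four, in the chiral limit,
\begin{equation}\label{LL}
\rho=\sum_Ep_E\,\rho_E,\qquad\rho_E=N_k\,s^{3k-2}\,w(s)^{-E}\Big(1-\frac{c_kE}{s^2}\Big).
\end{equation}
Here $N_k$ is a constant, $c_2=\frac58\GG$ and $c_3=\frac{49}{8}\GG$. At leading order $w=1$. With the logarithms summed, $w=[\alpha_s(s)/\alpha_s(\mu^2)]^{1/(2\beta_0)}$, or $w=(\mu^2/s)^{\alpha_s/8\pi}$ at fixed coupling. We assume only that $\GG>0$, that $w$ is positive and nonincreasing, and that the integrals converge.

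By Section II\,C, $E\ge E_k$. The function $\rho_{E_k}$ is positive, and
\begin{equation}
r(s)\equiv\frac{\rho}{\rho_{E_k}}=\sum_Ep_E\;w^{-(E-E_k)}\Big[1-\frac{c_k(E-E_k)}{s^2+c_k|E_k|}\Big].
\end{equation}
For $E>E_k$ the bracket increases strictly with $s$, and the power of $w$ does not decrease. The bracket is positive if $E\le0$. So $r$ is strictly increasing for any current outside the ground level, provided that $w=1$ or that only $E\le0$ occurs.

Now use the positive weight $e^{-s/M_B^2}\rho_{E_k}\,ds$. The mean of $r$ over $[0,s_0]$ is smaller than its mean over $[0,\infty)$. The ratio of these means is ${\cal P}/{\cal P}_{E_k}$. Also, $s$ and $r$ have positive covariance on $[0,s_0]$, which says that $m^2>m^2_{E_k}$. We have proved the following statement.

\emph{In the leading-order sum rule (\ref{LL}), for every $M_B$ and $s_0$, the current with wavefunction $\Psi_k$ has a strictly larger pole contribution and a strictly lower mass than any admissible scalar current outside the ground level. With the logarithms summed, the same holds among all currents whose components $\rho_E$ are nonnegative.}

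The current $J_2$ of \cite{PY} has components $E=-43.37$, $-16$ and $-1.97$, so both parts apply to it.

A general current has further terms $\qq^2$ and $\qq\langle g\bar q\sigma Gq\rangle$ from chirality flips on the lines. They are not part of Eq.~(\ref{LL}), and the currents of \cite{lee,CHZ,PY} were selected to make them vanish or be small. For $J$ they are absent automatically. No line flips in $\langle OO^\dagger\rangle$, and the interference of $O$ with its parity partner needs a flip on all four lines, which has dimension twelve.

\subsection{Numerical comparison}

A strange line carries the extra factor $1-m_s^2t^2/4+\pi^2m_s\langle\bar ss\rangle t^4/24$, as follows from the propagator in \cite{PY}. This factor does not act on color or spin. Since $\gamma$ is also independent of the masses, $SU(3)_f$ breaking does not change the eigenvector through dimension four. For $n_s$ strange fields, neglecting $m_s^4$ and the running of $m_s$,
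\begin{equation}\label{rhoJ}
\rho_J=N_2\Big(\frac{\mu^2}{s}\Big)^{\delta}\Big[s^4-20n_sm_s^2s^3+\big(27.10\,\GG+160\pi^2n_sm_s\langle\bar ss\rangle\big)s^2\Big],
\end{equation}
where $\delta=|E_2|\alpha_s/8\pi$ at fixed coupling.

The integrals (\ref{def}) are incomplete gamma functions. We take the central inputs of \cite{PY}: $\GG=0.48\ {\rm GeV}^4$, $m_s=0.125$ GeV, $\qq=-(0.24\ {\rm GeV})^3$ and $\langle\bar ss\rangle=0.8\qq$. Table II gives the values at the working points of that paper, for $\delta=0$ and for $\delta=0.81$, which corresponds to $\alpha_s\approx0.47$.

\begin{table}[h]
\caption{Pole contribution and mass in GeV. $M_B^2$ and $s_0$ are in ${\rm GeV}^2$.}
\begin{tabular}{c|c|c|c|c|c}
\hline
 & $M_B^2$ & $s_0$ & quoted in \cite{PY} & $J$, $\delta=0$ & $J$, $\delta=0.81$\\ \hline
$\sigma$ & 0.20 & 0.6 & $52\%$, 0.60 & $56\%$, 0.61 & $75\%$, 0.55\\
$\kappa$ & 0.25 & 0.9 & $56\%$, 0.82 & $67\%$, 0.72 & $83\%$, 0.65\\ \hline
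\end{tabular}
\end{table}

The values in \cite{PY} include terms that Eq.~(\ref{rhoJ}) does not. In the same truncation, the leading-order gain from the current alone is small: for $\sigma$, $T_6$ gives $55.7\%$ and $J$ gives $56.3\%$. The reason is that the ground state supplies $98\%$ of the gluon term of $T_6$. This explains why $J_2$ performed well. Most of the increase in the last column comes from the anomalous dimension.

Table II compares sum rules and should not be read as a determination of the masses. At the $\sigma$ point with $\delta=0$, the Borel transform of the $\GG$ term is 27 times the perturbative one. The $\GGG$ term adds a further $46\%$ for the estimate $\GGG=0.045\ {\rm GeV}^6$ \cite{SVZ}. The OPE is therefore not under control at such low Borel masses, even when the quark condensates cancel.

There are also annihilation diagrams, whose importance was stressed in \cite{KJ}. In vacuum saturation, contracting one pair in the normalized $O_\sigma$ leaves $(\tr\Psi_2/72)\,\qq(\bar u_Ru_L+\bar d_Rd_L)$. This adds $\frac{2560}{3}\pi^4(\tr\Psi_2)^2\qq^2s\approx(3\times10^2\ {\rm GeV}^6)\,s$ to Eq.~(\ref{rho}). Omitting it, here or in \cite{CHZ,PY}, amounts to subtracting this $q\bar q$ component from the current. The statement of Section II\,C and the coefficients in Eq.~(\ref{master}) are not affected.

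\section{Relation to the instanton-induced interaction}

Instantons have also been invoked to support the tetraquark picture \cite{tHIMPR}. In the present language the two mechanisms can be compared directly.

The zero mode of an instanton has a color-spin wavefunction $\xi$, in which the spin and an $SU(2)$ subgroup of color are coupled to a singlet. For $k$ massless flavors, the vertex is the average of $\prod_f(\bar q_{fR}\xi)(\xi^\dagger q_{fL})$ over color orientations \cite{tH}. It is thus the chiral current whose matrix $X$ is the average of $(\xi\xi^\dagger)^{\otimes k}$.

A spin rotation of $\xi$ can be undone by a color rotation, so $X$ commutes with both groups. Hence $X=\sum_ry_rP_r/d_r$, where $y_r$ is the probability that $k$ unpolarized spins add to the spin of component $r$. These probabilities are $(\frac14,\frac34)$ for $k=2$ and $(\frac12,\frac12)$ for $k=3$. In the basis of Eq.~(\ref{mat}), the normalized vertices are
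\begin{equation}
I_2=\big(\sqrt{2/5},\sqrt{3/5}\big),\qquad I_3=\big(\sqrt{5/7},\sqrt{2/7}\big).
\end{equation}
They have $\langle H\rangle=-216/5$ and $-576/7$. Comparing these with the two eigenvalues of Eq.~(\ref{mat}), we obtain
\begin{equation}\label{overlap}
|\langle I_2|\Psi_2\rangle|^2=\frac12+\frac{77}{10\sqrt{241}}=0.9960,\qquad
|\langle I_3|\Psi_3\rangle|^2=\frac12+\frac{23}{14\sqrt{11}}=0.9953 .
\end{equation}
One-gluon exchange and the instanton therefore select almost the same operator.

\section{Conclusion and Discussion}

We have derived from QCD the rule of \cite{PY} that a multiquark current should be built from the color-magnetic ground state. The results are as follows.
\begin{enumerate}
\item The Hamiltonian (\ref{H}) gives the anomalous dimension (\ref{gamma}) and the gluon condensate coefficient of every light multiquark current without derivatives. With the operator $K$ it also gives the three-gluon condensate, Eq.~(\ref{master}).
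\item The current of the light scalar nonet is Eq.~(\ref{Jdq}). Its anomalous dimension, $-\frac23(17+\sqrt{241})$, is the lowest of any such $q^2\bar q^2$ operator.
\item In the sum rule through dimension four, no other mixing of scalar currents does better, under the conditions stated in Section III\,C.
\end{enumerate}
A reliable mass determination still requires control of the four-quark and higher gluon condensates.

Finally, Pang and Yan suggested a sum rule for the $\eta'$ based on the six-quark state $\Psi_3$. The required current is the parity-odd combination of the two chiral currents with this wavefunction. Its anomalous dimension is $-4(7+\sqrt{11})$, and the appendix gives $\langle K\rangle=-96-576/\sqrt{11}$. At leading order in $\alpha_s$, Eqs.~(\ref{FT}) and (\ref{master}) yield
\begin{equation}
\rho(s)=\frac{s^7+49(7+\sqrt{11})\,\GG s^5+7.17\times10^3\,\GGG s^4+\cdots}{2^{20}\,7!\,8!\,\pi^{10}} .
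\end{equation}
At $s=1\ {\rm GeV}^2$ the second term is about 240 times the first, so this expansion cannot test the mass of the $\eta'$. Eq.~(\ref{overlap}) does bear on its interpretation. The baryonium current is, to $99.5\%$, the parity-odd part of the three-flavor 't Hooft vertex, which is the operator that violates $U(1)_A$ current conservation in the instanton Lagrangian. The baryonium picture of the $\eta'$ and the anomaly picture thus rest on nearly the same six-quark operator.

\appendix
\section{}

\subsection{Propagator and vacuum averages}

We use the external-field method \cite{NSVZ} in Euclidean space, with $D=\partial-iA$, $E_l=G_{4l}$ and $B_l=\frac12\epsilon_{lmn}G_{mn}$. In this convention $\GG=\langle G^a_{\mu\nu}G^a_{\mu\nu}\rangle$ and $\GGG=-\langle f^{abc}G^a_{\mu\nu}G^b_{\nu\rho}G^c_{\rho\mu}\rangle$. Terms containing $D_\mu G_{\mu\nu}$ reduce to four-quark operators and are dropped.

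Let $\sigma_\mu=(i\vs,1)$, $\bar\sigma_\mu=(-i\vs,1)$, $\hat x=\sigma_\mu x_\mu$ and $\bar x=\bar\sigma_\mu x_\mu$. Define
\begin{eqnarray}
&&V_\pm=\vs\cdot(\vec B\pm\vec E),\qquad C_\pm=i\vs\cdot(\vec B\pm\vec E)\times(\vec B\pm\vec E),\nonumber\\
&&U_\pm=\int_0^1uV_\pm(ux)\,du,\qquad W_\pm=\int_0^1(1-u)V_\pm(ux)\,du .
\end{eqnarray}
The field equations read $\sigma_\mu D_\mu V_+=\bar\sigma_\mu D_\mu V_-=0$. In Fock--Schwinger gauge the Weyl operator is $\sigma\cdot\partial+\frac12(\hat xU_+-U_-\hat x)$. Its inverse is given by
\begin{equation}\label{S}
8\pi^2S(x,0)=\frac{4\bar x}{x^4}+\frac{U_+\bar x+\bar xW_-}{x^2}+\frac{C_+\bar x+\bar xC_-}{48}+\cdots .
\end{equation}
The second term is the familiar light-cone term \cite{BB}.

To verify Eq.~(\ref{S}), apply the Weyl operator. The terms linear in the field cancel by the field equations and the identities
\begin{equation}
\sigma_\mu V\bar\sigma_\mu=0,\qquad\sigma_\mu\bar x=2x_\mu-\hat x\bar\sigma_\mu,\qquad x\cdot\partial W=U-W .
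\end{equation}
Among the quadratic terms of dimension four, only the Lorentz representation $(1,0)\oplus(0,1)$ can correlate with one further $G$. These terms arise from the potential in the Weyl operator and from $\partial V=DV+i[A,V]$. In that order, they are
\begin{equation}
\Big(\frac18-\frac18\Big)\frac{\hat xC_+\bar x}{x^2}+\Big(-\frac18+\frac1{24}\Big)C_- .
\end{equation}
The sum is canceled by $\sigma\cdot\partial(\bar xC_-)/48=C_-/12$. The coefficient of $C_+\bar x$ follows in the same way from the equation at the other end of the line.

The dots in Eq.~(\ref{S}) contain other Lorentz representations, terms of higher dimension, and a smooth homogeneous solution that represents the quark bilinears. At dimension six, the correlation of these bilinears with a gluon field reduces by the equations of motion to terms with $D_\mu G_{\mu\nu}$.

On the time axis, the second term of Eq.~(\ref{S}) contributes $\frac{t^2}{4}\int_0^1\vs\cdot[\vec B+(2u-1)\vec E](ux)\,du$ to $M$. Expanding about $u=\frac12$ gives Eq.~(\ref{M}). The other chirality is obtained by $\vec E\to-\vec E$.

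Lorentz invariance gives
\begin{equation}\label{av1}
\langle B^a_lB^b_mB^c_n\rangle=\langle B^a_lE^b_mE^c_n\rangle=-\frac{\GGG}{576}f^{abc}\epsilon_{lmn}.
\end{equation}
The Bianchi identity and an integration by parts give $\langle(D_\alpha G^a_{\mu\nu})^2\rangle=2\GGG$. The derivatives of $\vec B+\vec E$ and $\vec B-\vec E$ lie in different Lorentz representations and are uncorrelated. With color indices summed, it follows that
\begin{eqnarray}
&&\langle(D_4\vec E)^2\rangle=\langle(D_4\vec B)^2\rangle=-\langle\vec B\cdot D_4^2\vec B\rangle=\tfrac18\GGG,\nonumber\\
&&\langle\vec B\cdot i(\vec B\times\vec B+\vec E\times\vec E)\rangle=\tfrac14\GGG .
\end{eqnarray}

\emph{One line.} The averaged propagator is $\bar x$ times a function of $x^2$. The Weyl equation therefore becomes
\begin{equation}
t\frac{d\langle M\rangle}{dt}=-t^2\Big\langle\int_0^1u\,\vs\cdot\vec E(ux)\,du\;M\Big\rangle ,
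\end{equation}
where the color-spin trace is normalized to one. At dimension four the right side vanishes by parity. At dimension six it equals $-t^6\cdot\frac1{12}\cdot\frac1{24}\cdot\frac16\langle(D_4\vec E)^2\rangle$. Hence $\langle M\rangle=1-t^6\GGG/82944$.

\emph{Two lines.} Multiplying the $t^2$ and $t^4$ terms of Eq.~(\ref{M}), and the two $t^3$ terms, gives
\begin{equation}
\frac{(T_i\cdot T_j)(\vs_i\cdot\vs_j)}{24}\,\frac{t^6\GGG}{8}\Big(\frac1{192}+\frac{\eta_i\eta_j}{576}\Big)=-\frac{t^6\GGG}{110592}\,\frac{3+\eta_i\eta_j}{4}\,h_{ij}.
\end{equation}

\emph{Three lines.} Three factors $t^2\vs\cdot\vec B/4$ and Eq.~(\ref{av1}) give $-t^6\GGG K/294912$.

The sum of the three contributions is the last term of Eq.~(\ref{master}).

\subsection{Matrix elements of the three-body operator}

For the quarks, let $Q^{cn}=\sum_{i<j}f^{abc}\epsilon^{lmn}\lambda^a_i\sigma^l_i\lambda^b_j\sigma^m_j$, and let $H_q=8k-G^2/2$ and $K_q$ be their parts of $H$ and $K$. Then
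\begin{equation}
KX=K_qX+XK_q+Q^{cn}XG^{cn}+G^{cn}XQ^{cn}.
\end{equation}
From $f^{abc}\lambda^c\lambda^a=3i\lambda^b$ and $\epsilon^{lmn}\sigma^n\sigma^l=2i\sigma^m$ we find $G\cdot Q=Q\cdot G=12H_q+3K_q$.

For $k=2$, $K_q=0$. For $k=3$, the color factor and the spin factor of $K_q$ each equal $2i[\pi_{12},\pi_{23}]$, where $\pi_{ij}$ exchanges the corresponding indices. On the 56 the two factors are opposite. So $K_q=-[\vs_1\cdot(\vs_2\times\vs_3)]^2$, which is $-12$ on $P_1$ and $0$ on $P_2$.

Let $u_{rs}=\tr P_rQ^{cn}P_sG^{cn}$. Each term of $Q$ changes the color symmetry of a pair, so $u_{22}=0$. The row and column sums of $u$ are $\tr P_r(12H_q+3K_q)$. Hence $u_{21}=u_{12}$, and $(u_{11},u_{12})=(0,-288)$ for $k=2$ and $(-1344,-1920)$ for $k=3$. In the basis of Eq.~(\ref{mat}),
\begin{equation}
K^{(2)}=-\begin{pmatrix}0&32\sqrt6\\32\sqrt6&0\end{pmatrix},\qquad
K^{(3)}=-\begin{pmatrix}192&48\sqrt{10}\\48\sqrt{10}&0\end{pmatrix}.
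\end{equation}
Their expectation values in $\Psi_2$ and $\Psi_3$ are those used in the text.

\end{document}
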